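# The Dieudonné module is $H^2_{\mathrm{crys}}(BG)$: a proof by leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondal proved that the Dieudonné module of a finite commutative group scheme $G$ of $p$-power order over a perfect field is, up to a Frobenius twist, $H^2_{\mathrm{crys}}(BG)$. We give a short elementary proof. Cohomology classes are represented by polynomials, and the comparison map is a single formula. Its bijectivity is read off from terms of lowest degree.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$. Put $W=W(k)$ and $K=W[1/p]$, and let $\sigma$ be the Frobenius of $W$. Throughout, $G$ is a finite commutative $k$-group scheme of $p$-power order. Its Dieudonné module is $M(G)=\operatorname{Hom}(G,CW)$, where $CW$ is the formal group of Witt covectors. On $H^2_{\mathrm{crys}}(BG)$, the operators $F$ and $V$ are induced by the Frobenius and Verschiebung of $G$.

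We reprove the main theorem of [M1] (Theorem 1.2 there), for all $p$, $k$ and $G$.

**Theorem (Mondal).** *There is a $\sigma$-linear bijection $M(G)\to H^2_{\mathrm{crys}}(BG)$ that is natural in $G$ and commutes with $F$ and $V$. Equivalently,*
$$W\otimes_{\sigma,W}M(G)\;\cong\;H^2_{\mathrm{crys}}(BG).$$

**Earlier proofs.** The proof in [M1] identifies $H^2_{\mathrm{crys}}(BG)$ with $\operatorname{Ext}^1(G,\mathcal O^{\mathrm{crys}})$ in the crystalline topos. It then quotes the comparison of that group with $M(G)$, which is a main theorem of Berthelot–Breen–Messing [BBM, Thm. 4.2.14].

The simplest earlier proof that I know is Mondal's second one [M2, §2], which avoids [BBM]. It works with derived crystalline cohomology and uses the de Rham–Witt complex, cotangent complex calculations for classifying stacks, and the 2-stack $B^2G$. It starts from separate definitions of $M(G)$ for unipotent and multiplicative groups.

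**What is new.** Our proof has three steps.

1. We describe $H^2_{\mathrm{crys}}(BG)$ by polynomials that are additive modulo an explicit lattice spanned by monomials (§3).
2. We send a covector $(a_n)$ to $\sum_n \hat a_n^{\,p^{n+1}}/p^{n+1}$, where the hats denote lifts (§4).
3. For étale $G$, this map is the Teichmüller expansion. For connected $G$, one binomial identity shows that every nonzero class begins with $\frac1p\sum_i c_ix_i^{p^{s+1}}$. These are exactly the leading terms that covectors produce (§5).

The leading-term argument in step 3 is the new point. It sees the group law only to first order, so it treats all connected groups alike.

We use neither [BBM] nor the tools of [M2] listed above. We also do not use Dieudonné's classification theorem, the exactness of $M$, or the formula for the length of $M(G)$. The foundations we quote are stated in §2. One further textbook property of $M(G)$ is needed, and §6 proves it from the definition.

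**Credit.** The formula in step 2 is, up to Frobenius, Fontaine's [F, Ch. II]. Versions of it appear in [BBM] and [FM]. Describing Dieudonné modules by almost additive series goes back to Honda and Fontaine; see Katz [K, §V]. Passing to $H^1$ with torsion coefficients is already done in [M1]. Arguing with lowest-degree terms and binomial coefficients is in the style of Lazard [L].

## 2. Foundations

Let $T$ be a contravariant functor from schemes to abelian groups, and let $m$ be the group law of $G$. Put
$$\operatorname{Prim}T(G)=\ker\big(m^*-\mathrm{pr}_1^*-\mathrm{pr}_2^*:T(G)\to T(G^2)\big).$$
A primitive element $t$ satisfies $(f+g)^*t=f^*t+g^*t$ for homomorphisms $f,g$ into $G$. So $\operatorname{Prim}T$ is an additive functor of $G$, and it turns products into direct sums. We write $T(A)$ for $T(\operatorname{Spec}A)$.

**(A) Group schemes** ([Wa, §§6.8, 14.4], [TO, §1]). The group $G$ is killed by its order. It is the product of its identity component and the étale group $G_{\mathrm{red}}$. Its coordinate ring has the form
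$$A=R[x_1,\dots,x_d]/(x_1^{q_1},\dots,x_d^{q_d}),\tag{1}$$
with $R$ finite étale over $k$ and each $q_i>1$ a power of $p$. Call such algebras *standard*. The coordinate ring of each power $G^n$ is also standard.

**(B) Covectors** ([F, Chs. II–III]). Addition of Witt vectors is the functorial law for which the ghost components $\Phi_N(z_0,\dots,z_N)=\sum_j p^jz_j^{p^{N-j}}$ are additive.

For a noetherian ring $A$, the group $CW(A)$ consists of the sequences $a=(a_0,a_1,\dots)$ in $A$ with almost all entries nilpotent. (Fontaine writes $a_{-n}$ for our $a_n$.) Put $a|_N=(a_N,\dots,a_0)\in W_{N+1}(A)$, keeping this decreasing indexing. For fixed $n$, the entry of index $n$ in $a|_N+b|_N$ is constant for large $N$, and this defines $(a+b)_n$.

For a $k$-algebra $A$, the group $CW(A)$ is a $W$-module with operators $F,V$, and
$$([c]a)_n=c^{p^{-n}}a_n\quad(c\in k),\qquad (Fa)_n=a_n^p,\qquad (Va)_n=a_{n+1}.$$
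By Yoneda's lemma, $M(G)=\operatorname{Prim}CW(G)$.

As for Witt vectors, $F$ and $V$ are the Frobenius and Verschiebung of $CW$. On $M(G)$ they are therefore induced by the Frobenius and Verschiebung of $G$. Since $k$ is perfect, we may view these as ring endomorphisms $\varphi$ and $v$ of $\mathcal O(G)$, respectively $\sigma$-linear and $\sigma^{-1}$-linear. In particular,
$$a_{n+1}=v(a_n)\qquad\text{for }a\in M(G).\tag{2}$$

**(C) Crystalline cohomology.** Let $S$ be a smooth $W$-algebra surjecting onto a $k$-algebra $A$. Let $D$ be the divided power envelope of $S\to A$, compatible with the divided powers of $p$. Then $R\Gamma_{\mathrm{crys}}(A)$ is the $p$-adic completion of $D\otimes_S\Omega^\bullet_{S/W}$, functorially in $S\to A$ [BO, §7]. So the pullback along a ring map can be computed with any lift to the smooth algebras. This includes maps that are semilinear over a power of $\sigma$.

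Crystalline cohomology satisfies syntomic descent [FM, II.1.3], and it is extended to stacks by descent. By (1), $\operatorname{Spec}k\to BG$ is a syntomic cover. Its Čech nerve is the bar construction $G^\bullet$, so
$$R\Gamma_{\mathrm{crys}}(BG)=\operatorname{Tot}R\Gamma_{\mathrm{crys}}(G^\bullet).\tag{3}$$

## 3. Cohomology classes as polynomials

For $A$ as in (1), take $S=W(R)[x_1,\dots,x_d]$. This ring is free over $W[x_1^{q_1},\dots,x_d^{q_d}]$, and divided power envelopes commute with flat base change [BO, 3.21]. Hence
$$D=\bigoplus_{\alpha\in\mathbb N^d}W(R)\,\frac{x^\alpha}{\rho(\alpha)}\ \subset\ S[1/p],\qquad \rho(\alpha)=\prod_i\lfloor\alpha_i/q_i\rfloor!\,.$$

For $\Lambda=K$ or $K/W$, write $H^n(X,\Lambda)=H^n(R\Gamma_{\mathrm{crys}}(X)\otimes^L_W\Lambda)$. The de Rham complex of $D$ is torsion-free, and completing it does not change its tensor product with $K/W$. Therefore
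$$Z(A):=H^0(A,K/W)=\{f\in S[1/p]:\ \partial f/\partial x_i\in D\text{ for all }i\}\,/\,D.$$
A map of standard algebras acts on $Z$ by substitution along any lift to the rings $S$. Such lifts exist by smoothness.

**Lemma 1.** *There is a natural isomorphism $H^2_{\mathrm{crys}}(BG)\cong\operatorname{Prim}Z(G)$.*

*Proof.* Only finitely many terms of (3) contribute in each degree. So for both choices of $\Lambda$ there is a first-quadrant spectral sequence
$$E_1^{i,j}=H^j(G^i,\Lambda)\ \Longrightarrow\ H^{i+j}(BG,\Lambda).$$

Take $\Lambda=K/W$. The column $i=0$ is the cohomology of a point, so $E_1^{0,1}=0$. The differential $E_1^{0,0}\to E_1^{1,0}$ is zero, because the two face maps $G\to\operatorname{Spec}k$ agree. Thus $H^1(BG,K/W)=\operatorname{Prim}Z(G)$. By the long exact sequence of $0\to W\to K\to K/W\to0$, it remains to show that $H^n(BG,K)=0$ for $n>0$.

For $k[x]/(x^q)$, the de Rham complex of $D$ is the direct sum of the constants and the complexes
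$$W\,\frac{x^e}{\rho(e)}\longrightarrow W\,\frac{x^{e-1}dx}{\rho(e-1)}\qquad(e\ge1).$$
The map is multiplication by $e$ if $q\nmid e$, and by $q$ if $q\mid e$. Both numbers divide $q$ in $W$, so multiplication by $q$ is null-homotopic on each of these complexes.

Take tensor products. For any standard $A$, the de Rham complex of $D$ is then the direct sum of $W(R)$ and a complex on which a power of $p$ is null-homotopic. This persists after completion. Hence restriction to $\operatorname{Spec}R$ identifies $H^*(A,K)$ with $W(R)[1/p]$, placed in degree $0$.

So $H^*(BG,K)$ is the cohomology of the complex $W(\mathcal O(G_{\mathrm{red}}^\bullet))[1/p]$. After a finite extension of $k$ that makes $G_{\mathrm{red}}$ constant, this is the cochain complex of a finite group with coefficients in a field of characteristic $0$. It is therefore exact in positive degrees. ∎

## 4. The comparison map

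**Lemma 2.** *Let $A$ be standard. For $a\in CW(A)$, choose lifts $\hat a_n\in S$ of the entries and put*
$$w(a)=\sum_{n\ge0}\frac{\hat a_n^{\,p^{n+1}}}{p^{n+1}}\pmod D.$$
*Almost all terms vanish, and $w:CW(A)\to Z(A)$ is a homomorphism. It is independent of the lifts and natural in $A$, also for semilinear maps.*

*Proof.* Let $I=\ker(S\to A)$. Each $z\in I$ has divided powers in $D$, so $z^p\in pD$. Thus $u\equiv u'\pmod I$ implies $u^p\equiv u'^p\pmod{pD}$. By induction,
$$u^{p^{n+1}}\equiv u'^{\,p^{n+1}}\pmod{p^{n+1}D}.$$
So $\tau_n(b)=\hat b^{\,p^{n+1}}/p^{n+1}\bmod D$ depends only on $b\in A$. This also makes $\tau_n$ natural. The partial derivatives of $\hat b^{\,p^{n+1}}/p^{n+1}$ lie in $S$, so $\tau_n(b)\in Z(A)$.

Choose $r$ with $b^{p^r}=0$ for all nilpotent $b\in A$. For such $b$ we have $\hat b^{\,p^{r+1}}\in pD$, and hence $\hat b^{\,p^{n+1}}\in p^{p^{n-r}}D$ for $n\ge r$. So $\tau_n$ kills all nilpotents once $n$ is large, and the sum is finite.

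For additivity, define $w_N:W_{N+1}(A)\to Z(A)$ by $w_N(a_N,\dots,a_0)=\sum_{n\le N}\tau_n(a_n)$. Its composite with the surjective homomorphism $W_{N+2}(S)\to W_{N+1}(A)$ is $p^{-N-1}\Phi_{N+1}\bmod D$, because the last coordinate contributes only an element of $S$. So $w_N$ is additive.

Given $a,b\in CW(A)$, choose $n_0$ so that, for $n>n_0$, the entries $a_n,b_n$ are nilpotent and $\tau_n$ kills nilpotents. Both $a+b$ and $a|_N+b|_N$ then have nilpotent entries in indices $>n_0$. For large $N$ their other entries agree. Hence
$$w(a+b)=w_N(a|_N+b|_N)=w(a)+w(b).\qquad∎$$

Taking primitive elements gives a natural homomorphism
$$w:M(G)\longrightarrow\operatorname{Prim}Z(G)\cong H^2_{\mathrm{crys}}(BG).\tag{4}$$
It commutes with $F$ and $V$, by naturality for $\varphi$ and $v$. The formula gives $w([c]a)=[c]^p\,w(a)$ for $c\in k$. Both sides of (4) are killed by $|G|$, and Teichmüller elements generate $W/|G|W$ additively. So (4) is $\sigma$-linear.

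## 5. Bijectivity

Both sides of (4) are additive in $G$. By (A), we may assume that $G$ is étale or connected.

### The étale case

For $R$ finite étale, $CW(R)$ consists of the finitely supported sequences, and $Z(R)=W(R)[1/p]/W(R)$. With Teichmüller lifts,
$$w(a)=\sum_n[a_n^{p^{n+1}}]\,p^{-n-1}.$$
Since $R$ is perfect, each element of $Z(R)$ has exactly one such expansion. So $w:CW(R)\to Z(R)$ is bijective. Applying this to $G$ and $G^2$ shows that (4) is bijective.

### The connected case

Now $A=\mathcal O(G)=k[x]/(x_1^{q_1},\dots,x_d^{q_d})$, with maximal ideal $\mathfrak m$. A primitive covector vanishes at the identity of $G$, so all its entries lie in $\mathfrak m$. We need the following classical fact [F, Ch. III], which is proved in §6.

**Lemma 3.** *The map $M(G)\to\mathfrak m/\mathfrak m^2$, $a\mapsto a_0$, is surjective.*

Since $D$ is spanned by monomials, $K[x]/D$ is graded by total degree. The *leading form* of a nonzero element is its nonzero homogeneous component of least degree. That degree is its *order*.

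**Lemma 4.** *Every nonzero $f\in\operatorname{Prim}Z(G)$ has order $p^{s+1}\le\max_i q_i$ for some $s\ge0$. Its leading form is $\frac1p\sum_ic_ix_i^{p^{s+1}}$ with $c_i\in W$.*

*Proof.* We use one identity for the $p$-adic valuation $\nu$:
$$\nu\binom{e}{p^s}=\nu\big(\lfloor e/p^s\rfloor\big)\qquad(p^s\le e).\tag{5}$$
To see it, write the binomial coefficient as $e(e-1)\cdots(e-p^s+1)/(p^s)!$. The factors of the numerator and of the denominator each run once through the residues mod $p^s$. Their valuations cancel, except for the two multiples of $p^s$. These are $p^s\lfloor e/p^s\rfloor$ and $p^s$.

Let $e$ be the order of $f$. Represent $f$ by a polynomial whose lowest-degree part is $h=\sum_{|\alpha|=e}h_\alpha x^\alpha\notin D$. Lift the comultiplication to a substitution
$$x_i\mapsto x_i+y_i+(\text{terms of degree}\ge2).$$
The envelope $D_2$ for $G^2$ has basis $x^\beta y^\gamma/(\rho(\beta)\rho(\gamma))$. In degree $e$, primitivity of $f$ says that
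$$h(x+y)-h(x)-h(y)\in D_2.$$
This rules out $e=0$. The condition $\partial f/\partial x_i\in D$ rules out $e=1$. Taking the coefficient of $x^\beta y^\gamma$ gives
$$h_\alpha\binom\alpha\beta\rho(\beta)\rho(\gamma)\in W\qquad\text{whenever }\alpha=\beta+\gamma,\ \ \beta,\gamma\ne0,\tag{6}$$
where $\binom\alpha\beta=\prod_i\binom{\alpha_i}{\beta_i}$.

Consider a term $h_\alpha x^\alpha$ that is not in $D$, so that $h_\alpha\rho(\alpha)\notin W$.

- Suppose $x^\alpha$ involves $x_i$ and another variable. Take $x^\beta=x_i^{\alpha_i}$. Then $\binom\alpha\beta=1$ and $\rho(\beta)\rho(\gamma)=\rho(\alpha)$, contradicting (6). So $x^\alpha=x_i^e$ for some $i$.
- Suppose $e>q_i$. Put $j=\lfloor e/q_i\rfloor$ and take $x^\beta=x_i^{q_i}$. By (5), the factor multiplying $h_\alpha$ in (6) has the valuation of $j\cdot(j-1)!=\rho(\alpha)$. This is again a contradiction.
- So $2\le e\le q_i$. Choose $s$ with $p^s<e\le p^{s+1}$ and take $x^\beta=x_i^{p^s}$. All the factors $\rho$ equal $1$, so (5) and (6) give $h_\alpha\lfloor e/p^s\rfloor\in W$. Since $h_\alpha\notin W$, this forces $e=p^{s+1}$ and $ph_\alpha\in W$. ∎

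Next we compute the leading terms of the image of $w$. Let $a\in M(G)$ and $e\ge1$, and suppose that
$$a_0\equiv\sum_{|\alpha|=e}b_\alpha x^\alpha\pmod{\mathfrak m^{e+1}},\qquad b_\alpha\in k,$$
where the sum is over those $\alpha$ with all $\alpha_i<q_i$. The ring map $v$ preserves the nilradical $\mathfrak m$. So by (2), every $a_n$ lies in $\mathfrak m^e$, and we may choose all lifts $\hat a_n$ in $(x_1,\dots,x_d)^eW[x]$.

In $w(F^sa)=\sum_n\hat a_n^{\,p^{s+n+1}}/p^{n+1}$, the terms with $n\ge1$ then involve only degrees greater than $p^{s+1}e$. Expanding the term $n=0$ modulo $W[x]$ gives
$$w(F^sa)=\frac1p\sum_{|\alpha|=e}[b_\alpha]^{p^{s+1}}x^{p^{s+1}\alpha}+(\text{terms of degree}>p^{s+1}e).\tag{7}$$

**Injectivity.** Let $a\ne0$. Then $a_0\neq0$ by (2), so we can choose $e$ above with some $b_\alpha\ne0$. Since $\alpha_i<q_i$, we have $\lfloor p\alpha_i/q_i\rfloor<p$ for all $i$. So $\rho(p\alpha)$ is a unit, and $[b_\alpha]^px^{p\alpha}/p\notin D$. By (7) with $s=0$, we get $w(a)\ne0$.

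**Surjectivity.** Let $f\ne0$ be primitive, with leading form as in Lemma 4. Choose $b_i\in k$ with $b_i^{p^{s+1}}=c_i\bmod p$. By Lemma 3 there is $a\in M(G)$ with $a_0\equiv\sum_i b_ix_i\pmod{\mathfrak m^2}$. By (7) with $e=1$, the primitive element $f-w(F^sa)$ is zero or has larger order than $f$. Lemma 4 bounds the order of a nonzero primitive element, so repeating this step reaches zero. Hence $f\in w(M(G))$.

This proves the Theorem, given Lemma 3. ∎

## 6. Proof of Lemma 3

This section involves no cohomology. It uses the classical Artin–Hasse factorization to write down enough elements of $M(G)$.

**Reduction.** The map $a\mapsto a_0\bmod\mathfrak m^2$ is additive, because Witt addition is entrywise to first order. It sends $[c]a$ to $ca_0$, so its image is a $k$-subspace.

We may replace $k$ by a finite Galois extension $k'$. Indeed, the sum of the conjugates of $a\in M(G_{k'})$ lies in $M(G)$ and maps to the trace of $a_0$, and the trace is surjective.

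By (A), we may therefore assume that the Cartier dual $G^\vee$ is a disjoint union of copies of $\operatorname{Spec}(k\otimes B)$, where $B=\mathbb Z[y_1,\dots,y_l]/(y_1^{r_1},\dots,y_l^{r_l})$. Below, $y^\beta$ runs through the monomial basis of $B$.

On each copy, the pairing $G\times G^\vee\to\mathbb G_m$ is an element
$$u=1+\sum_\beta u_\beta y^\beta\in1+\mathfrak m\otimes B,\qquad m^*u=\mathrm{pr}_1^*u\cdot\mathrm{pr}_2^*u.\tag{8}$$
The pairing is the canonical tensor in $A\otimes_kA^*$. So the $u_\beta$, taken over all the copies, span $\mathfrak m$. It suffices to show that each $u_\beta \bmod \mathfrak m^2$ lies in the image.

**Construction.** The Artin–Hasse series $E(t)=\exp\big(\sum_{n\ge0}t^{p^n}/p^n\big)$ lies in $1+t+t^2\mathbb Z_{(p)}[[t]]$. Let $J$ be a nilpotent ideal in a noetherian $\mathbb Z_{(p)}$-algebra. Solving successively modulo $J^2,J^3,\dots$ shows that every $u=1+\sum u_\beta y^\beta\in1+J\otimes B$ has a unique factorization
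$$u=\prod_\beta E(t_\beta y^\beta),\qquad t_\beta\in J,$$
and that $t_\beta\equiv u_\beta\pmod{J^2}$. Define the covector
$$\ell_\beta(u)=(t_\beta,\ t_{\beta/p},\ t_{\beta/p^2},\ \dots),$$
where anything with a non-integral index is zero. For $\beta=0$ this is $(t_0,t_0,\dots)$.

We claim that $\ell_\beta(uu')=\ell_\beta(u)+\ell_\beta(u')$. The construction is functorial, so it suffices to treat the universal case. That is a polynomial ring over $\mathbb Z_{(p)}$ modulo a power of the ideal of the variables. This ring is torsion-free, so we may work in a $\mathbb Q$-algebra.

There, for covectors with entries in $J$, consider the finite sums
$$g_j(a)=\sum_{n\ge0}a_{j+n}^{p^n}/p^n\qquad(j\ge0).$$
They are additive in $a$, since $g_j(a)=p^{-N}\Phi_N(a_{j+N},\dots,a_j)$ for large $N$. They determine $a$, again by solving modulo $J^2,J^3,\dots$. By the definition of $E$, the element $g_j(\ell_\beta(u))$ is the coefficient of $y^{\beta/p^j}$ in $\log u$. The claim now follows from $\log(uu')=\log u+\log u'$.

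For $u$ as in (8), the claim shows that $\ell_\beta(u)$ is primitive, so it lies in $M(G)$. Its entry of index $0$ is $t_\beta\equiv u_\beta\pmod{\mathfrak m^2}$. ∎
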